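\documentclass[12pt,twoside]{amsart}
\usepackage{amssymb}

\title[A Riemann--Roch criterion for abundance]
{A Riemann--Roch criterion for abundance in positive characteristic}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newcommand{\Sing}{\operatorname{Sing}}
\newcommand{\Sym}{\operatorname{Sym}}
\newcommand{\Pic}{\operatorname{Pic}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\ord}{\operatorname{ord}}
\newcommand{\val}{\operatorname{val}}
\newcommand{\rk}{\operatorname{rk}}
\newcommand{\MO}{\mathcal{O}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Fb}{\overline{\mathbb{F}}_p}
\newcommand{\m}{\mathfrak{m}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{ex}[thm]{Example}
\newtheorem{nota}[thm]{Notation}
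\newtheorem{step}{Step}
\newtheorem{nasi}[thm]{}

\begin{document}

\begin{abstract}
We prove that $\kappa(X)=\nu(K_X)$ for a non-uniruled smooth minimal variety $X$, of any dimension and any positive characteristic, whenever the polynomial $\chi(X,tK_X)$ has degree $\nu(K_X)$.
\end{abstract}

\maketitle
\tableofcontents
\setcounter{section}{-1}

\section{Introduction}

The abundance conjecture predicts that the Kodaira dimension of a minimal variety equals the numerical dimension $\nu$ of its canonical divisor. The polynomial $\chi(X,tK_X)$ has degree at most $\nu$. We prove the predicted equality for non-uniruled varieties on which this bound is attained. There is no restriction on the dimension or on $p$.

\begin{thm}\label{A}
Let $X$ be a non-uniruled smooth projective $n$-fold over an algebraically closed field $k$ of characteristic $p>0$. Assume that $K_X$ is nef of numerical dimension $\nu$ and that
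$$K_X^{\nu}\cdot \operatorname{td}_{n-\nu}(X)\neq 0.$$
Then $\kappa(X)=\nu$. If $\nu\leq 1$, or if $\nu=2$ and $k=\Fb$, then $K_X$ is semi-ample.
\end{thm}

The existence of a pluricanonical form is part of the conclusion. Theorem~\ref{A} comes from an inequality for the nef dimension $n(L)$, which needs no hypothesis on the Todd class. For a nef divisor $L$ and an ample divisor $H$, both Cartier, set
$$\Phi(s):=\text{the coefficient of }t^{\nu(L)}\text{ in }\chi(X,tL+sH).$$
This polynomial has degree $n-\nu(L)$. If $L$ is semi-ample, it is proportional to the Hilbert polynomial of the generic fiber of the associated fibration.

\begin{thm}\label{B}
Let $L$ be a nef Cartier divisor on a normal $\Q$-factorial projective variety $X$ over $k$. Assume the following conditions.
\begin{enumerate}
\item $\dim\Sing X\leq\nu(L)$.
\item $aL-K_X$ is nef for some integer $a>0$.
\item $X$ is not covered by a family of $L$-trivial rational curves.
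\end{enumerate}
Then
$$n(L)-\nu(L)\leq \ord_{s=0}\Phi(s).$$
\end{thm}

Condition (1) holds for terminal varieties if $\nu(L)\geq n-3$. The inequality is sharp (Example~\ref{sharp}). For fourfolds we obtain the following.

\begin{cor}\label{C}
Let $X$ be a non-uniruled smooth projective fourfold over $\Fb$ such that $K_X$ is nef of numerical dimension $\nu\in\{1,2\}$. If $c_2(X)\cdot K_X^{\nu}\not\equiv 0$, then $K_X$ is semi-ample.
\end{cor}

These results do not settle the whole conjecture. In particular, Theorem~\ref{B} says nothing when $\Phi$ is a monomial, which is the case when the expected fibers are abelian varieties.

We recall what is known. In positive characteristic, Tanaka proved abundance for semi log canonical surfaces \cite{Tanaka16}, the inductive input for threefolds. Following \cite{XZ}, \cite{Witaszek} and \cite{Xu}, log canonical threefolds are now treated in the preprints \cite{BWX} for $p>42$ and \cite{OAIp} for $p>3$. Semi log canonical threefolds are treated in \cite{Qin} for $p>42$. This approach uses resolution of singularities and the minimal model program. In characteristic zero, a proof in all dimensions is announced in \cite{OAI0}, and earlier criteria involving Euler characteristics were obtained by analytic methods in \cite{LP}. The result closest to ours is \cite[Theorem~1.3]{Du}. It proves semi-ampleness for log canonical threefolds with $\nu=1$ when the linear Riemann--Roch coefficient on a resolution is positive. There one has a single higher cohomology group to bound. In higher dimension one would have to bound the middle cohomology groups as well.

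Our proof bounds no higher cohomology of $tL$. It uses neither resolution in higher dimension nor the minimal model program. Let $X\dashrightarrow B$ be the nef reduction, with generic fiber $G$. We prove the identity
\begin{equation}\label{product}
\Phi(s)=c\,s^{\,n(L)-\nu(L)}\,\chi(G,sH)\qquad(c>0)
\end{equation}
by counting sections of $sH+tL$ for fixed $s\gg0$ and $t\to\infty$. On $B$, adding multiples of $L$ makes Okounkov bodies wide in every direction, so their numbers of lattice points are asymptotic to their volumes. We show that $K_B$ is negligible, and that the direct images of $sH$ become projectively trivial on a finite cover, away from negligible divisors. The trace of Frobenius then lifts each interior lattice point to $\chi(G,sH)$ independent sections. Since volume is homogeneous, (\ref{product}) follows.

Several ingredients adapt known ideas. Proposition~\ref{jets} uses the cutting method of \cite{CTX}. The base change in Proposition~\ref{KB} is taken from \cite{Patakfalvi}. Proposition~\ref{semistable} is a self-improving estimate in the style of \cite{PS}. Deducing isotriviality from flatness of direct images is the method of \cite{PZ} and \cite{EP} for Albanese morphisms.

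\begin{nasi}[Overview of contents]
Section~1 fixes the notation. In Section~2, we study jets and the canonical divisor on the base of the nef reduction. In Section~3, we determine the direct images of multiples of an ample divisor. In Section~4, we count sections and prove the theorems. Section~5 contains a fact on surfaces over $\Fb$, which is used only for Theorem~\ref{finitefield}.
\end{nasi}

\section{Notations}

We work over an algebraically closed field $k$ of characteristic $p>0$. Varieties are integral. We write $F$ for the absolute Frobenius, and $q=p^e$. On a normal variety we have the trace map
$$\Tr:F^e_*\MO_X((1-q)K_X+qD)\to\MO_X(D)$$
for every Weil divisor $D$. The parameters $\varepsilon,\eta,t$ in $\Q$-divisors are rational.

For a nef divisor $L$, we write $\nu(L)$ for the numerical dimension. Thus $L^{\nu(L)+1}$ is numerically trivial. If $k$ is uncountable, the {\em nef reduction} of $L$ is a proper fibration on an open subset of $X$, with $L$-trivial general fibers, which contracts every $L$-trivial curve through a very general point \cite[Theorem~2.9]{CTX}. The dimension of its base is $n(L)$. In general, $n(L)$ is defined after extending $k$. Our hypotheses and conclusions are unchanged by such an extension. So {\em we assume that $k$ is uncountable}, except in Theorem~\ref{finitefield} and Section~5.

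We often use two standard results.

{\em Fujita vanishing} \cite{Fujita}: given a coherent sheaf $\mathcal F$ and an ample divisor $H$ on a projective scheme, there is $m_0$ such that $\mathcal F(mH+N)$ is globally generated and has no higher cohomology for all $m\geq m_0$ and all nef Cartier divisors $N$.

{\em The Miyaoka--Mori criterion} \cite{MM}: a normal projective variety $Y$ with $K_Y\cdot H^{\dim Y-1}<0$ for some ample $H$ is uniruled.

\section{The base of the nef reduction}

The main results of this section are Proposition~\ref{jets} and Proposition~\ref{KB}. We first descend $L$ to the base (cf.\ \cite{Lehmann}).

\begin{lem}\label{descent}
Let $L$ be a nef Cartier divisor on a normal $\Q$-factorial projective variety $X$. There are morphisms of normal projective varieties
$$X\overset{\pi}\longleftarrow X'\overset{f}\longrightarrow B$$
and $\Q$-Cartier divisors $L'$ on $X$ and $P$ on $B$ with the following properties.
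\begin{enumerate}
\item $\pi$ is birational and is an isomorphism near the generic fiber of $f$. The morphism $f$ is an equidimensional model of the nef reduction, and $f_*\MO_{X'}=\MO_B$.
\item $L'\equiv L$ and $\pi^*L'=f^*P$. In particular, $P$ is nef and $\nu(P)=\nu(L)$.
\item $P\cdot C>0$ for every curve $C$ through a very general point of $B$.
\end{enumerate}
\end{lem}

\begin{proof}
By flattening, the nef reduction has a flat model $f:X''\to B$, where $B$ is normal and $X''\to X$ is birational. The fibers are connected. Let $r$ be their dimension and let $H'$ be ample on $X''$. By flatness and nefness, $L$ is numerically trivial on every fiber. Let $P$ be the divisor of $\det Rf_*\bigl((\MO(L)-\MO)\otimes(\MO(H')-\MO)^{\otimes r}\bigr)$, divided by the $H'$-degree $\delta$ of the fibers. For a smooth projective curve $C\to B$, we have $\delta\,P\cdot C=L\cdot H'^r\cdot X''_C$.

On a fibered surface, a nef divisor of degree zero on the fibers is numerically proportional to a fiber, by the Hodge index theorem. Any two points of the geometric generic fiber of $X''_C\to C$ are joined by a chain of curves. Hence $L\cdot C'/\deg(C'/C)$ is the same for all horizontal curves $C'\subset X''_C$, and it equals $P\cdot C$. Thus $L\equiv f^*P$ on $X''$.

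Let $X'$ be the normalization of $X''$ and set $L':=\pi_*f^*P$. The negativity lemma gives (2). By flatness, a curve through $f(y)$ is dominated by a curve through $y$. This gives (3).
\end{proof}

\begin{prop}\label{jets}
Let $B$ be a normal projective variety of dimension $b\geq1$. Let $A$ be an ample and $P$ a nef Cartier divisor. Let $x$ be a smooth point such that $P\cdot C>0$ for every curve $C\ni x$. Then, for every $\sigma$ and all integers $t\gg0$, the map
$$H^0(B,K_B+A+tP)\to\MO_B(K_B+A+tP)\otimes\MO_{B,x}/\m_x^{\sigma}$$
is surjective.
\end{prop}

\begin{proof}
Set $R:=\MO_{B,x}$, $\m:=\m_x$ and $\Lambda:=4b(\sigma+b)$. We trivialize all line bundles near $x$.

\setcounter{step}{0}
\begin{step}
We construct sections $f_i\in H^0(B,l_i(A+t_iP))$, $1\leq i\leq b$, which form a system of parameters of $R$ and satisfy
$$f_i\in\m^{\Lambda l_i}+\sqrt{(f_1,\dots,f_{i-1})}.$$
Let $W_j$ be the components of $\{f_1=\dots=f_{i-1}=0\}$ through $x$. They have dimension $w=b-i+1>0$. Since $P|_{W_j}\not\equiv0$, we can choose $t_i$ such that $(A+t_iP)^w\cdot W_j>\Lambda^w\operatorname{mult}_xW_j$ for all $j$. For some $c$, take $s_j\in H^0(B,cA)$ vanishing on the other components but not on $W_j$. For $l_i\gg0$, counting dimensions gives $g_j\in H^0(B,l_i(A+t_iP)-cA)$ which is nonzero on $W_j$ and lies in $\m^{\Lambda l_i}+I_{W_j}$. Then $f_i:=\sum s_jg_j$ works.
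\end{step}

\begin{step}
Let $t\geq\max t_i$ and let $\xi$ be a nonzero linear form on $R/\m^\sigma$. We find a global section on which $\xi$ does not vanish. The ideal
$$J:=\{g\in R\mid \xi(\Tr F^e_*(gR))=0\}$$
is proper and contains $\m^{(\sigma+b)q}$. Choose $a_1,a_2,\dots$ successively, each as large as possible, such that $f_1^{a_1}\cdots f_i^{a_i}\notin J$. By maximality,
$$f_i^{a_i}\notin(f_1,\dots,f_{i-1})+\m^{(\sigma+b)q}.$$
Step 1 gives $\Lambda l_i(a_i-C)<(\sigma+b)q$, with $C$ independent of $q$. Hence $\sum a_il_i\leq q/2$ for $q\gg0$.

Set $g:=\prod f_i^{a_i}$. The map $h\mapsto\xi(\Tr F^e_*(gh))$ is nonzero and factors through the Artinian ring $R/(f_1,\dots,f_b)$, which is independent of $q$. By Fujita vanishing, for $q\gg0$ the sections of
$$K_B+\Bigl(q-\sum a_il_i\Bigr)A+\Bigl(qt-\sum a_il_it_i\Bigr)P$$
surject onto this ring. For a suitable such section $h$, the form $\xi$ is nonzero on $\Tr F^e_*(gh)\in H^0(B,K_B+A+tP)$.\qedhere
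\end{step}
\end{proof}

\begin{nota}\label{setting}
From now until the end of the proof of Theorem~\ref{B}, the pair $(X,L)$ satisfies the hypotheses of that theorem, and $n(L)>\nu(L)$. We use Lemma~\ref{descent} and set
$$\nu:=\nu(L),\quad b:=\dim B,\quad d:=b-\nu>0,\quad r:=n-b,\quad K:=k(B).$$
Let $G$ be the generic fiber of $f$. Replacing $L$ by a multiple of $L'$, we assume that $P$ is Cartier and $\pi^*L=f^*P$. This only multiplies $\Phi$ by a constant. We may assume that $H$ is very ample. We fix an ample Cartier divisor $A$ on $B$.

Each prime divisor of $X$ either dominates $B$ or lies over a prime divisor of $B$. Let $\Sigma$ be the set of prime divisors of $B$ which occur in this way. It omits only finitely many. For a $\Q$-divisor $N$ on $B$, set
$$N_X:=\pi_*f^*N,\qquad \deg N:=N_X\cdot L^{\nu}\cdot H^{n-\nu-1},$$
$$\Gamma(N):=\{g\in K\mid \ord_vg+\ord_vN\geq0\text{ for all }v\in\Sigma\}.$$
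The degree is nonnegative on effective divisors. It vanishes on principal divisors and on $P$. A prime divisor of degree zero is called {\em null}. We write $N\succeq0$ if $\Gamma(lN)\neq0$ for some $l>0$.
\end{nota}

\begin{lem}\label{Egen}
Let $x\in B$ be very general and let $\varepsilon>0$.
\begin{enumerate}
\item For every $\sigma$ there is $t\geq0$ such that $l(\varepsilon A+tP)$ separates $\sigma l$-jets at $x$ for all sufficiently divisible $l$.
\item There is $t\geq 0$ such that, for each $e\gg0$, there is a Cartier divisor $N=l(\varepsilon A+tP)$ with $q\leq l\leq2q$ for which $E:=F^e_*\MO_B(N)$ is generically globally generated. Moreover,
$$\frac{c_1(E)}{\rk E}\sim_{\Q}\frac Nq+\frac{q-1}{2q}K_B.$$
\end{enumerate}
\end{lem}

\begin{proof}
For some fixed $c$, the divisor $(c-1)A-K_B$ has a section not vanishing at $x$. By Proposition~\ref{jets}, $cA+tP$ separates jets of arbitrarily large order as $t$ grows. Taking powers gives (1). For (2), take $\sigma=b$. Then $H^0(N)$ surjects onto $\MO_{B,x}/\m_x^{[q]}$, so $E$ is generated at $x$. On the smooth locus, $F^{e*}E$ has a filtration whose graded sheaf is $\MO(N)\otimes\Sym\Omega_B/(q\text{-th powers})$. This gives $c_1(E)$.
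\end{proof}

\begin{lem}\label{fiber}
The scheme $G$ is regular, $G_{\overline K}$ is a non-uniruled normal variety, and $K_X|_G\equiv0$.
\end{lem}

\begin{proof}
Regularity follows from $\dim\Sing X<b$. We may assume $r>0$. Let $Y$ be the normalization of $(G_{\overline K})_{\rm red}$. It is not uniruled, by condition (3). By \cite[Theorem~4.2]{Tanaka18}, we have $K_Y+C\sim K_X|_Y$ for an effective divisor $C$, which can be taken nonzero if $G$ is not geometrically normal. Since $-K_X|_Y$ is nef, the Miyaoka--Mori criterion forces $C=0$ and $K_X|_Y\equiv0$.
\end{proof}

\begin{lem}\label{Siu}
Let $D$ be a divisor on $B$ with $\deg D=0$. Assume that for each $\varepsilon'>0$ there is $t'\geq0$ with $D+\varepsilon'A+t'P\succeq0$. Then for each $\varepsilon>0$ we have $\varepsilon A+tP-D\succeq0$ for all $t\gg0$.
\end{lem}

\begin{proof}
Let $\varepsilon,\varepsilon'\leq1$. Choose $D'\sim_\Q D+\varepsilon'A+t'P$ with $D'_X\geq0$. Set $N:=\varepsilon A+tP$. It suffices to show $N-D'\succeq0$ for a suitable $\varepsilon'$ and all $t\gg0$. Fix $c$ such that $(c-1)H+sA_X+s'D_X$ is ample whenever $|s|,|s'|\leq1$.

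Let $Y\subset X$ be the intersection of $r$ general members of $|H|$. It dominates $B$. Each component of $D'$ in $\Sigma$ is dominated by a prime divisor of $Y$ at whose generic point $\pi$ is an isomorphism. Hence an element of $H^0(B,lN)$ lies in $\Gamma(l(N-D'))$ if the induced section of $lN_X|_Y$ vanishes on $lD'_X|_Y$.

Let $D_0:=l_0D'_X$ be Cartier, and let $l$ be large and divisible. For $0\leq i<l/l_0$, the divisor $l(cH+tL)-(lN_X-iD_0)$ is the sum of $lH$ and a nef divisor, so it is globally generated. Thus the number of conditions imposed by the vanishing is at most
$$\sum_{i<l/l_0}h^0(D_0\cap Y,\,lN_X-iD_0)\leq\frac{(cH+tL)^{b-1}\cdot H^r\cdot D'_X}{(b-1)!}\,l^b+o(l^b).$$
The coefficient of $l^b$ is $C\varepsilon't^\nu+o(t^\nu)$, where $C$ is independent of $\varepsilon'$ and $t'$. On the other hand, $N^b\geq\varepsilon^dt^\nu A^d\cdot P^\nu$, and $A^d\cdot P^\nu>0$. So a nonzero section exists if $\varepsilon'$ is small and $t$ is large.
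\end{proof}

\begin{prop}\label{KB}
We have $\deg K_B=0$. If $D$ is $K_B$ or a null prime divisor, then for each $\varepsilon>0$ we have $\varepsilon A+tP-D\succeq0$ for all $t\gg0$.
\end{prop}

\begin{proof}
Taking the determinant in Lemma~\ref{Egen}(2), we find for each $\varepsilon'>0$ some $t'$ with $K_B+\varepsilon'A+t'P\succeq0$. In particular, $\deg K_B\geq0$. By Lemma~\ref{Siu}, it remains to exclude $\deg K_B>0$.

Suppose $\deg K_B>0$. Condition (2) gives $K_X\cdot L^\nu\cdot H^{n-\nu-1}\leq0$. Thus, for $H_1:=tL+H$ with $t\gg0$,
$$(K_X-(K_B)_X)\cdot H_1^{n-1}<0.$$
Choose a finite extension $K_0/K$ containing the function field of a product of $b$ elliptic curves. Let $B_e$ be the normalization of $B$ in $K_0^{1/q}$. It is not uniruled. Let $\psi:Y_e\to X$ be the normalization of $X$ in $k(X)\otimes_KK_0^{1/q}$, which is a field by Lemma~\ref{fiber}. The base and the geometric generic fiber of $Y_e\dashrightarrow B_e$ are not uniruled. Hence $Y_e$ is not uniruled.

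Over the codimension one points of $X$, the variety $Y_e$ is the normalization of the integral Gorenstein scheme $X\times_BB_e$. Therefore
$$K_{Y_e}+C_e\sim\psi^*(K_X-(K_B)_X)+(\text{the pull-back of }K_{B_e}),\qquad C_e\geq0.$$
Moreover, $qK_{B_e}$ is the pull-back of $K_{B_0}$. It follows that
$$\frac{K_{Y_e}\cdot\psi^*H_1^{n-1}}{\deg\psi}\leq(K_X-(K_B)_X)\cdot H_1^{n-1}+O(1/q)<0$$
for $e\gg0$. This contradicts the Miyaoka--Mori criterion.
\end{proof}

\section{Direct images}

In this section, we study the direct images of $mH$. The main result is Proposition~\ref{sandwich}. Since $f\circ\pi^{-1}$ is only a rational map, we record a direct image by its stalks at the elements of $\Sigma$.

\begin{dfn}
A {\em bundle} is a finite dimensional $K$-vector space $V$ with an $\MO_{B,v}$-lattice $V_v$ for each $v\in\Sigma$, such that a basis of $V$ is a basis of $V_v$ for almost all $v$. The lattice defines a function $\ord_v$ on $V$. We set $\Gamma(V):=\bigcap_{v\in\Sigma}V_v$. Subspaces, quotients, duals, tensor products, twists, $F^{e*}V$ and $F^e_*V$ carry natural lattices. A {\em morphism} is a $K$-linear map which respects the lattices at every non-null $v$.

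For $0\neq\upsilon\in\det V$, set $\deg V:=\sum_v\ord_v(\upsilon)\deg v$ and $\mu(V):=\deg V/\rk V$. Let $\mu^+(V)$ be the supremum of $\mu(W)/q$ over all $e$ and all nonzero subspaces $W\subset F^{e*}V$. Let $\mu^-(V)$ be the analogous infimum over quotients. We call $V$ {\em strongly semistable} if $\mu^+(V)=\mu^-(V)$.
\end{dfn}

We use the following properties.
\begin{enumerate}
\item[(S1)] The numbers $\mu^\pm(V)$ are finite, and $\mu^\pm(F^{e*}V)=q\mu^\pm(V)$. A surjective morphism does not decrease $\mu^-$. For a filtered bundle, $\mu^-$ is at least the minimum of $\mu^-$ over the graded pieces.
\item[(S2)] $\mu^-(V\otimes V')\geq\mu^-(V)+\mu^-(V')$.
\item[(S3)] If $c<\mu^+(V)$, then there are $i$ and $0\neq W\subset F^{i*}V$ with $\mu^-(W)>p^ic$.
\item[(S4)] Strongly semistable bundles of a given slope are closed under kernels, images and cokernels of morphisms. A bijective morphism between bundles of the same degree identifies their lattices at every non-null $v$.
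\end{enumerate}
Properties (S1) and (S4) follow from the additivity of the degree. For (S3), take $W$ with $\mu(W)/p^i$ close to $\mu^+(V)$, and use
$$p^i\mu^+(V)-\mu^-(W)\leq\rk W\cdot(p^i\mu^+(V)-\mu(W)).$$
Property (S2) is the theorem of Ramanan and Ramanathan \cite{RR}, in the generality of \cite[Appendix~A]{CM}: over a perfect field with a weighted family of non-archimedean absolute values satisfying the product formula, the minimal slope of a tensor product is at least the sum of the minimal slopes. We apply it to $K^{1/p^\infty}$ with the weights $\deg v$. The minimal slope over this field is $\mu^-$.

For a Weil divisor $D$ on $X$, set $V(D):=H^0(G,D|_G)$. Let $V(D)_v$ consist of the sections which are regular along all prime divisors of $X$ over $v$. This is a lattice. Indeed, $G$ is geometrically integral, so the orders along these divisors define a norm on $V(D)\otimes_K\widehat K_v$. We set $V_m:=V(mH)$. Then
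\begin{equation}\label{sections}
H^0(X,mH+N_X)=\Gamma(V_m(N))
\end{equation}
for every Cartier divisor $N$ on $B$. Multiplication of sections and the trace map of $X$ induce morphisms of bundles.

\begin{lem}\label{push}
For every bundle $U$, we have $\mu^-(F^e_*U)\geq\mu^-(U)/q$.
\end{lem}

\begin{proof}
We first show that the algebra $\mathcal A:=F_*\MO_B$ is strongly semistable. Its degree is zero by Proposition~\ref{KB}. Suppose $\mu^+(\mathcal A)>c>0$, and take $W\subset F^{i*}\mathcal A$ as in (S3). Let $E$ be as in Lemma~\ref{Egen}(2). Then $\mu^-(E)\geq0$ and $\mu(E)\leq2\varepsilon\deg A$.

At the generic point, $F^{i*}E$ is a free module over the algebra $F^{i*}\mathcal A$ of rank $p^b$. Hence $W\cdot F^{i*}E$ has rank at least $p^{-b}\rk E$. Its slope is at least $p^ic$ by (S2), and the quotient by it has nonnegative degree. So $\mu(E)\geq cp^{-b}$. This is absurd for small $\varepsilon$.

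The kernel $I$ of the multiplication $F^*\mathcal A\to\MO_B$ is a direct summand, and $\Omega_B=I/I^2$. Thus $\mu^-(\Omega_B)\geq0$. The ideal of the diagonal filters $F^{e*}F^e_*U$ by quotients of the bundles $\Omega_B^{\otimes l}\otimes U$. We conclude by (S1) and (S2).
\end{proof}

\begin{lem}\label{trace}
The following assertions hold.
\begin{enumerate}
\item Fix $c>0$ and let $m\gg0$. If $\mathcal M\equiv cH$ and $\mathcal N\equiv mH$ are line bundles on $G$, and $W\subset H^0(G,\mathcal M)$ is base point free, then $W\cdot H^0(\mathcal N\otimes\mathcal M^{-1})=H^0(\mathcal N)$.
\item There are $\varepsilon_0>0$, $m_0$ and $e_0$ with the following property. If $m\geq m_0$, $e\geq e_0$, $0\leq j\leq\varepsilon_0q$ and $0\neq s\in V_j$, then
$$\Tr F^e_*\bigl(s\cdot V((1-q)K_X+(qm-j)H)\bigr)=V_m.$$
\end{enumerate}
\end{lem}

\begin{proof}
(1) Apply Fujita vanishing to the Koszul complex of $r+1$ elements of $W$ without common zeros.

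(2) Set $\varepsilon_0:=1/(1+H^r\cdot G)$. At a closed point $y\in G$, the order of $s$ is at most the degree $jH^r\cdot G<q$ of its divisor. So $s\notin\m_y^{[q]}$. As $G$ is regular, the map
$$\Tr(s\,\cdot\,):F^e_*\MO_G((1-q)K_X+(qm-j)H)\to\MO_G(mH)$$
is surjective. Let $I_m\subset V_m$ be its image on global sections. For $m=r+2$ and $e\gg0$, the source is $0$-regular, by Fujita vanishing and $K_X|_G\equiv0$. Hence $I_{r+2}$ is base point free. Since $I_m\supset I_{r+2}\cdot V_{m-r-2}$, the assertion follows from (1).
\end{proof}

\begin{prop}\label{semistable}
There is a real number $\lambda$ such that $V_m$ is strongly semistable of slope $m\lambda$ for all $m\gg0$.
\end{prop}

\begin{proof}
Set $\lambda_m:=\mu^-(V_m)$. After enlarging $m_0$, the maps $V_m\otimes V_{m'}\to V_{m+m'}$ are surjective for $m\geq m_0$ and $m'\geq1$. By (S2), the ratio $\lambda_m/m$ converges to $\lambda:=\sup_{m\geq m_0}\lambda_m/m\leq\infty$.

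By condition (2) of Theorem~\ref{B} and Fujita vanishing, there is $c$ such that the sheaf $\MO_X((q-1)(aL-K_X)+cH)$ is globally generated for every $q$. Here we apply Fujita vanishing to the finitely many sheaves $\MO_X(-iK_X)$, with $i$ less than the Cartier index. Let $m\geq m_0$, $j\leq\varepsilon_0q$ and $U:=V((1-q)K_X+(qm-j)H)$. For $e\gg0$, Lemma~\ref{trace}(1) gives a surjective morphism
$$H^0(X,(q-1)(aL-K_X)+cH)\otimes_kV_{qm-j-c}(-(q-1)aP)\to U.$$
Since $\deg P=0$, we get $\mu^-(U)\geq\lambda_{qm-j-c}$. For $0\neq W\subset V_j$, Lemma~\ref{trace}(2) gives a surjective morphism $F^e_*(W\otimes U)\to V_m$. By Lemma~\ref{push},
\begin{equation}\label{boot}
q\lambda_m\geq\mu^-(W)+\lambda_{qm-j-c}.
\end{equation}
Take $j=0$ and let $e\to\infty$. We obtain $\lambda<\infty$ and $\lambda_m=m\lambda$ for all $m\geq m_0$. Now (\ref{boot}) reads
$$\mu^-(W)\leq(j+c)\lambda\qquad\text{for all }j\text{ and all }0\neq W\subset V_j.$$

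Suppose $\mu^+(V_m)>m\lambda$. By (S3) there is $W\subset F^{i*}V_m$ with $\mu^-(W)>p^im\lambda$. As $G$ is geometrically reduced, the multiplication $F^{l*}W\to V_{p^{i+l}m}$ is injective. Hence $p^l\mu^-(W)\leq(p^{i+l}m+c)\lambda$ for every $l$. This is a contradiction.
\end{proof}

Fix $m\gg0$ such that Proposition~\ref{semistable} applies to all multiples of $m$, and such that $\Sym^jV_m\to V_{jm}$ is surjective for all $j$. For a finite extension $K'/K$ and a place $w$ above $v$, we normalize $\ord_w$ to extend $\ord_v$. We call $w$ non-null if $v$ is.

\begin{lem}\label{frame}
There are a finite extension $K'/K$, a $\Q$-divisor $M$ on $B$ with $\deg M=m\lambda$, and a basis $u_1,\dots,u_\rho$ of $V_m\otimes K'$, such that $\ord_wu_i=\ord_vM$ for all $i$ and all non-null $w$.
\end{lem}

\begin{proof}
Set $V:=V_m$ and $\mu:=m\lambda$. We may assume $r>0$. The bundle $\mathcal S_l:=\Sym^l(V^{\oplus\rho})$ is strongly semistable of slope $l\mu$, by (S2). The ring $\mathcal S:=\bigoplus\mathcal S_l$ is the ring of polynomial functions on $\operatorname{Hom}(V,K^\rho)$. Let $T\subset\operatorname{Proj}\mathcal S$ be the open set $\{\det\neq0\}$.

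\setcounter{step}{0}
\begin{step}
We define a quasi-finite morphism $\theta$ from $T$ to a projective space. Choose $h$ such that the kernel $I$ of $\Sym^hV\to V_{hm}$ cuts out $G$. Set $\ell:=\det I$ and $h':=h\rk I$. By (S4), $\deg\ell=h'\mu$. Let $\theta$ send $g\in T$ to the Pl\"ucker point of $g(I)\subset\Sym^hK^\rho$. Its coordinates are morphisms of bundles $\theta_\alpha:\ell\to\mathcal S_{h'}$.

The geometric fibers of $\theta$ are cosets of the stabilizer of $G_{\overline K}$ in ${\rm PGL}_\rho$. This stabilizer has dimension zero. Otherwise $\mathbb G_a$ or $\mathbb G_m$ would act nontrivially on $G_{\overline K}$, which is not uniruled.
\end{step}

\begin{step}
Let $k_1\subset K$ be the ring of functions without poles at non-null primes. As principal divisors have degree zero, $k_1$ is a field. We show that the closure of $\theta(T)$ is defined over $k_1$.

The degree $l$ part of its ideal is the kernel of a morphism from the trivial bundle $K[y_\alpha]_l$ to $\mathcal S_{lh'}\otimes\ell^{-l}$. By (S4), this kernel has degree zero. So its nonzero Pl\"ucker coordinates, which are sections of a line bundle of degree zero, vanish at no non-null prime. Their ratios lie in $k_1$, as required.

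Consequently there is a closed point $z$ of the projective space over $k_1$ such that $T_z:=\theta^{-1}(z_K)$ is nonempty. It is finite over $K$.
\end{step}

\begin{step}
We show that a point of $T_z$ gives the required basis. Substituting the $\theta_\alpha$ into the equations of $z$, we obtain a homogeneous ideal $\mathfrak a\subset\mathcal S$. Each $\mathfrak a_l$ is the image of a direct sum of bundles $\ell^i\otimes\mathcal S_{l-ih'}$. Let $\mathfrak b$ be the saturation of $\mathfrak a$ with respect to $\det$. Thus $\mathfrak b_l$ is the kernel of
$$\mathcal S_l\to(\mathcal S/\mathfrak a)_{l+i\rho}\otimes(\det V)^{-i}\qquad(i\gg0).$$
By (S4), the bundle $C_l:=(\mathcal S/\mathfrak b)_l$ has slope $l\mu$. The ideal $\mathfrak b$ defines the finite scheme $T_z$. Hence, for $l\gg0$, multiplication by the determinant is a bijective morphism $C_l\otimes\det V\to C_{l+\rho}$. It identifies the lattices at all non-null $v$.

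Take $g\in T_z(K')$ with $K'/K$ finite, and let $w$ be non-null. Write $g$ as a matrix in a basis of $V_v$, scaled so that the least order of its entries is zero. The values at $g$ of the lattice of $C_l$ generate the unit ideal at $w$, for every $l$. By the previous paragraph, $\det g$ is a unit at $w$.

Fix a representative of $g$ and let $u_i$ be the inverse images of the standard basis. At each non-null $w$, the $u_i$ have a common order, namely $\ord_w(u_1\wedge\dots\wedge u_\rho)/\rho$. After enlarging $K'$ and rescaling, this wedge product is an element $\upsilon\in\det V$. Set $M:=\frac1\rho\sum_v\ord_v(\upsilon)\,v$.\qedhere
\end{step}
\end{proof}

For a vector $u$ of a bundle, we write $u^{[q]}$ for its pull-back by $F^e$.

\begin{prop}\label{sandwich}
For each $j\geq1$ there are effective divisors $S$ and $N_0$ on $B$, with all components of $S$ null, which satisfy the following. For every $e\gg0$, set
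$$N^{\pm}:=jM\pm(S+N_0/q).$$
Then there are a $K$-basis $\{w_i\}$ of $F^{e*}V_{jm}$ and a $K$-basis $\{\varphi_i\}$ of its dual such that
$$\ord_vw_i\geq q\ord_vN^-,\qquad\ord_v\varphi_i\geq-q\ord_vN^+\qquad(v\in\Sigma).$$
\end{prop}

\begin{proof}
Choose a basis $\{u'_i\}$ of $V_{jm}\otimes K'$ among the monomials of degree $j$ in the $u_i$. Then $\ord_wu'_i\geq j\ord_vM$ at all non-null $w$. Since $\mu(V_{jm})=j\deg M$, the wedge product of the $u'_i$ has order exactly $j\rk V_{jm}\ord_vM$ at all non-null $w$. By Cramer's rule, the dual basis has order at least $-j\ord_vM$ there. These two bounds fail at only finitely many null places. So, for a suitable $S$, they hold at all places above $\Sigma$ up to the error $\ord_vS$.

Let $K_s$ be the separable closure of $K$ in $K'$, with a $K$-basis $\{\vartheta_\beta\}$. Choose $N_0$ such that $\ord_w\vartheta_\beta\geq-\ord_vN_0$ for all $w$. For $e\gg0$, the vectors $u_i'^{[q]}$ are defined over $K_s$. The vectors $\Tr_{K_s/K}(\vartheta_\beta u_i'^{[q]})$ span $F^{e*}V_{jm}$ and satisfy the first inequality. Choose $\{w_i\}$ among them. The dual basis gives $\{\varphi_i\}$ in the same way.
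\end{proof}

\section{Abundance theorem}

We keep Notation~\ref{setting}. Choose a separating transcendence basis $x_1,\dots,x_b$ of $K$, and let $K_B$ be the divisor of $dx_1\wedge\dots\wedge dx_b$. Fix the data of Proposition~\ref{sandwich} for all $j$ and all large $e$. Then choose a very general point $x\in B$. In particular, $x$ avoids all the divisors fixed so far, and all the bases $\{w_i\}$ and $\{\varphi_i\}$ are frames at $x$. After a translation, the $x_i$ are local coordinates at $x$.

Let $\val:K^\times\to\Z^b$ be the valuation given by the least exponent of the Taylor expansion, in the graded lexicographic order. For a $\Q$-divisor $D$, let $\Delta(D)\subset\mathbb R^b$ be the closure of
$$\{\val(g)/l\mid l>0,\ 0\neq g\in\Gamma(lD)\}.$$
It is convex, and it is bounded by B\'ezout's theorem on $X$. We have $\Delta(sD)=s\Delta(D)$ for $s>0$. If $D-D'\succeq0$, then $\Delta(D)$ contains a translate of $\Delta(D')$.

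\begin{lem}\label{count}
Fix $j$ and $e$ as in Proposition~\ref{sandwich}, and set $\rho_j:=\rk V_{jm}$. Let $t$ be an integer. Then
$$h^0(X,jmH+tL)\leq\rho_j\cdot\#\bigl(\Delta(N^++tP)\cap\Z^b\bigr).$$
Set $D:=N^-+tP-K_B$. If $D-\varepsilon A\succeq0$ for some $\varepsilon>0$, then
$$h^0(X,jmH+tL)\geq\rho_j\cdot\#\bigl(\operatorname{int}\Delta(D)\cap\Z^b\bigr).$$
\end{lem}

\begin{proof}
Near $x$, the bundle $V:=V_{jm}$ is the free sheaf $f_*\MO(jmH)$. Fix a frame. For $0\neq s\in\Gamma(V(tP))$, let $\val(s)$ be the least value of its coordinates. Its leading coefficient is a vector in $k^{\rho_j}$. By (\ref{sections}), the number $h^0(X,jmH+tL)$ is the sum over $u\in\Z^b$ of the dimensions of the spaces of leading coefficients at $u$.

We have $\varphi_i(s^{[q]})\in\Gamma(q(N^++tP))$, and $\min_i\val\varphi_i(s^{[q]})=q\val(s)$. Thus $\val(s)\in\Delta(N^++tP)$. This is the upper bound.

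Set $\mathbf 1:=(1,\dots,1)$ and let $u+\mathbf 1$ be an interior lattice point of $\Delta(D)$. By the assumption, $\Gamma(lD+D')\neq0$ for each fixed $D'$ and all $l\gg0$. So the semigroup of pairs $(\val g,l)$, with $0\neq g\in\Gamma(lD)$, generates $\Z^{b+1}$. Such a semigroup contains every sufficiently distant lattice point of a closed cone lying in the interior of its own cone \cite[Theorem~1.6]{KK}. Multiplying by a fixed nonzero element of some $\Gamma(l_0D+K_B)$, we find for every large $q'=p^{e'}$ an element
$$g\in\Gamma(q'D+K_B),\qquad\val(g)=q'u+(q'-1)\mathbf 1.$$
Then $g\,w_i^{[q'/q]}$ is a section of $F^{e'*}(V(tP))\otimes\MO((1-q')K_B)$. The trace of $B$ maps it to a section $s_i\in\Gamma(V(tP))$.

This trace sends $x^{q'u'+(q'-1)\mathbf 1}$ to $x^{u'}$ and kills all other monomials. Hence $\val(s_i)=u$. Up to a common nonzero scalar, the leading coefficient of $s_i$ is the coordinatewise $q$-th root of $w_i(x)$. These $\rho_j$ vectors are linearly independent. This is the lower bound.
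\end{proof}

We can now prove the inequality for the nef dimension.

\begin{proof}[Proof of Theorem~\ref{B}]
If $n(L)=\nu(L)$, there is nothing to prove. So we use Notation~\ref{setting} and prove (\ref{product}).

\setcounter{step}{0}
\begin{step}
We show that there is $\varepsilon>0$ with $M+tP-\varepsilon A\succeq0$ for all $t\gg0$. For some $j$, the divisor $jmH-A_X$ has a nonzero section $s$. Some $\varphi_i(s^{[q]})$ is nonzero, so $N^+-A\succeq0$. Taking $q$ large gives $jM+S-\frac12A\succeq0$. By Proposition~\ref{KB}, $\frac14A+tP-S\succeq0$ for $t\gg0$. The claim follows.

By Lemma~\ref{Egen}(1), the body $\Delta(M+tP)$ therefore contains a ball whose radius tends to infinity with $t$.
\end{step}

\begin{step}
Fix $j\gg0$, so that $h(t):=h^0(X,jmH+tL)$ equals $\chi(X,jmH+tL)$ for all $t\geq0$. Then $h(t)/t^\nu\to\Phi(jm)$. Let $0<\eta<1$. By Step~1 and Proposition~\ref{KB}, we can fix $e$ so large that, for all $t_1\gg0$,
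$$\eta M+t_1P-S-N_0/q\succeq0,\qquad \eta M+t_1P-S-N_0/q-K_B\succeq0.$$
Up to translations, we obtain
\begin{align*}
\Delta(N^++tP)&\subset\Delta((j+\eta)M+(t+t_1)P),\\
\Delta(N^-+tP-K_B)&\supset\Delta((j-\eta)M+(t-t_1)P).
\end{align*}

If a convex body contains a ball of radius $\sigma$, then its number of lattice points and its number of interior lattice points are both $1+O(1/\sigma)$ times its volume. To see this, compare the union of the unit cubes around these points with dilates of the body about the center of the ball.

Let $\phi(\tau)$ be the Euclidean volume of $\Delta(M+\tau P)$. Lemma~\ref{count} now gives, as $t\to\infty$,
\begin{align*}
h(t)&\leq(1+o(1))\,\rho_j(j+\eta)^b\,\phi\Bigl(\frac{t+t_1}{j+\eta}\Bigr),\\
h(t)&\geq(1-o(1))\,\rho_j(j-\eta)^b\,\phi\Bigl(\frac{t-t_1}{j-\eta}\Bigr).
\end{align*}
Here $t_1$ may vary in a fixed interval of length one, so every large rational number occurs as an argument of $\phi$ in each line. Let $c^+$ and $c^-$ be the upper and lower limits of $\phi(\tau)/\tau^\nu$. We get
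$$\rho_j(j-\eta)^dc^+\leq\Phi(jm)\leq\rho_j(j+\eta)^dc^-.$$
Letting $\eta\to0$, we see that $c^+=c^-$ and that
$$\Phi(jm)=c^+j^d\,\chi(G,jmH)$$
for all $j\gg0$. Both sides are polynomials in $j$. Thus (\ref{product}) holds, and $s^d$ divides $\Phi(s)$.\qedhere
\end{step}
\end{proof}

\begin{ex}\label{sharp}
Let $Y$ be a simple abelian variety of dimension $d$, let $\Theta$ be ample on $Y$, and let $Q\in\Pic^0(Y)$ have infinite order. Set $X:=\mathbb P_Y(\MO\oplus Q)$, $L:=\MO(1)$ and $H:=L+\Theta$. The hypotheses of Theorem~\ref{B} hold. We have $\nu(L)=1$, $n(L)=d+1$ and $\Phi(s)=\chi(\Theta)s^d$. So equality can occur for every $d$.
\end{ex}

The next theorem contains Theorem~\ref{A}, except for the assertion over $\Fb$.

\begin{thm}\label{main}
Let $(X,L)$ satisfy the hypotheses of Theorem~\ref{B}. If $\chi(X,tL)$ is a nonzero polynomial of degree $\nu(L)$, then $\kappa(L)=\nu(L)$. If moreover $\nu(L)\leq1$, then $L$ is semi-ample.
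\end{thm}

\begin{proof}
Set $\nu:=\nu(L)$. Since $\Phi(0)\neq0$, Theorem~\ref{B} gives $n(L)=\nu$. So the divisor $P$ of Lemma~\ref{descent} is nef and big. We may assume $\nu<n$. Some Cartier multiple $Q$ of $L-L'$ is the pull-back of an element $Q_0\in\Pic^0(Y)$ under the Albanese morphism $\alpha:X\to Y$. We must show that a multiple of $Q$ comes from the base.

Set $\widetilde X:=\mathbb P_X(\MO\oplus Q)$ and $\widetilde L:=L+\xi$, where $\xi$ is the tautological divisor. Then $\xi$ is nef, $\nu(\widetilde L)=\nu+1$, $K_{\widetilde X}\equiv K_X-2\xi$ and
$$\chi(\widetilde X,t\widetilde L)=(t+1)\chi(X,tL).$$
An $\widetilde L$-trivial rational curve maps onto an $L$-trivial rational curve. So Theorem~\ref{B} applies to $(\widetilde X,\widetilde L)$ and gives $n(\widetilde L)=\nu+1$.

Thus a very general point of $\widetilde X$ lies on a subvariety $\widetilde G$ of dimension $n-\nu$ on which $L$ and $\xi$ are numerically trivial. It maps finitely onto a fiber $G_0$ of the nef reduction of $L$. The two distinguished sections of $\widetilde X\to X$ are numerically equivalent to $\xi$, so they are disjoint from $\widetilde G$. Hence $Q|_{\widetilde G}$ is trivial.

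Let $Y_1\subset Y$ be the abelian subvariety generated by the differences of points of $\alpha(G_0)$. The map $\Pic^0(Y_1)\to\Pic(\widetilde G)$ has finite kernel. So a multiple of $Q_0$ comes from $Y/Y_1$. By the rigidity lemma, $X\to Y/Y_1$ factors rationally through $B$. After passing to higher models of $B$ and $X'$, we obtain
$$\pi^*L\sim_\Q f^*(P+Q_B),\qquad Q_B\equiv0.$$
The divisor $P+Q_B$ is big, and it is semi-ample if $\dim B\leq1$.
\end{proof}

\begin{thm}\label{finitefield}
Let $(X,L)$ satisfy the hypotheses of Theorem~\ref{B} over $\Fb$. Then $L$ is semi-ample in each of the following cases.
\begin{enumerate}
\item $\nu(L)=2$ and $\Phi(0)\neq0$.
\item $\nu(L)=1$ and $\ord_{s=0}\Phi(s)\leq1$.
\end{enumerate}
\end{thm}

\begin{proof}
Apply Lemma~\ref{descent} over an uncountable extension. By Theorem~\ref{B}, $\dim B\leq2$. Either $P$ is big, or $\dim B=2$ and $\nu(P)=1$. In the latter case, $\deg K_B=(K_B\cdot P)(H^{n-2}\cdot G)$, so $K_B\cdot P=0$ by Proposition~\ref{KB}. This remains true when we replace $B$ by a resolution and $X'$ by a higher model.

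Spread out $\pi$, $f$ and $P$, and specialize to a general closed point. We obtain a diagram over $\Fb$ with $\pi^*L\equiv f^*P$ and with the same intersection numbers. The new $P$ is nef because $L$ is. It is semi-ample, by \cite[Corollary~0.3]{Keel} if it is big and by Proposition~\ref{surface} otherwise. Numerically trivial line bundles over $\Fb$ are torsion. Hence $L$ is semi-ample.
\end{proof}

This completes the proof of Theorem~\ref{A}.

\begin{proof}[Proof of Corollary~\ref{C}]
Take $L=K_X$. If $\nu=2$, then $\Phi(0)=c_2(X)\cdot K_X^2/24$. If $\nu=1$, then
$$\Phi(s)=\frac{K_X\cdot H^3}{6}s^3+\frac{c_2(X)\cdot K_X\cdot H}{12}s,$$
and the linear coefficient is nonzero for some ample $H$. Apply Theorem~\ref{finitefield}.
\end{proof}

\section{Appendix: Isotropic nef divisors on surfaces}

The following fact combines the classification of surfaces with an argument of Ma\c sek and Totaro (see \cite{Totaro}). We give a proof in the form that we need.

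\begin{prop}\label{surface}
Let $B$ be a smooth projective surface over $\Fb$. Let $P$ be a nef divisor with $P^2=K_B\cdot P=0$. Then $P$ is semi-ample.
\end{prop}

\begin{proof}
We may assume $P\not\equiv0$. It suffices to show that $P$ is numerically proportional to a semi-ample divisor. We may contract all $P$-trivial $(-1)$-curves.

\setcounter{step}{0}
\begin{step}
Assume $\chi(\MO_B)>0$. By Riemann--Roch, some $|lP|$ has a member $D$. By the Hodge index theorem, each component $C$ of $D$ either has $C^2<0$ or is proportional to $P$. So $K_B\cdot C\geq0$, and equality holds as $K_B\cdot D=0$. Let $T$ be a connected component of $D$, divided by the greatest common divisor of its multiplicities. Then $T$ is proportional to $P$ and is an indecomposable curve of canonical type. On such a curve, a nontrivial line bundle of degree zero on each component has no cohomology \cite{Mumford}.

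Let $h$ be the order of $\MO_T(T)$. Since $H^1(T,\MO_T(iT))=0$ for $0<i<h$, the line bundle $\MO_B(hT)$ is trivial on $hT$. In characteristic $p$, an effective Cartier divisor with trivial normal bundle is semi-ample \cite[Lemma~4.1]{Totaro}.
\end{step}

\begin{step}
Assume $\chi(\MO_B)\leq0$ and $\kappa(B)\geq0$. Then $K_B\cdot P=0$ implies that $B$ is minimal. By the Hodge index theorem, $\kappa(B)\leq1$, and $P$ is proportional to $K_B$ if $\kappa(B)=1$. If $\kappa(B)=0$, then $B$ is abelian, bielliptic or quasi-bielliptic. A nef divisor on an abelian surface is numerically semi-ample. In the other two cases, the Picard number is two and the isotropic nef rays are spanned by the fibers of the two fibrations.
\end{step}

\begin{step}
In the remaining case, $B$ is a blowup of a $\mathbb P^1$-bundle over a curve of genus $g\geq1$. Let $c$ be the degree of $P$ on a fiber. If $c=0$, then $P$ is proportional to a fiber. Assume $c>0$. Let $m_i$ be the degrees of $P$ on the total transforms of the exceptional curves. Then $0\leq m_i\leq c$ and
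$$0=c\,K_B\cdot P+P^2=(2g-2)c^2+\sum m_i(c-m_i).$$
So $g=1$ and $m_i\in\{0,c\}$.

If there is a blowup, the last exceptional curve has $P$-degree $c$. It then has multiplicity one in its fiber, and the other components are $P$-trivial. One of them is a $(-1)$-curve, which we excluded. Hence $B$ is a $\mathbb P^1$-bundle, and $P$ is proportional to $-K_B$. As $-K_B$ is nef, the corresponding rank two bundle is strongly semistable. By \cite{LS}, $B$ becomes a product after a finite base change. Thus $P$ is semi-ample.\qedhere
\end{step}
\end{proof}

\end{document}
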